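\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,textwidth=6.2in,textheight=8.8in,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,lmodern,microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newcommand{\R}{\mathbb R}\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}\newcommand{\M}{\mathcal M}\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}\newcommand{\Lc}{\mathcal L}\newcommand{\Oc}{\mathcal O}
\newcommand{\mob}{\mathfrak m}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Reg}{Reg}\DeclareMathOperator{\hgt}{ht}
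\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Nm}{Nm}\DeclareMathOperator{\supp}{supp}
\newcommand{\stage}[1]{\par\smallskip\noindent\emph{#1.}\enspace}
\begin{document}
\title[Face statistics of Klein sails]{Face statistics of periodic and rational Klein sails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the face statistics of Klein sails for two arithmetic families in every dimension. For almost all matrices in a large ball of \(\SL_n(\Z)\) or \(M_n(\Z)\) with irreducible totally real characteristic polynomial, the periodic sails have the face frequencies of a generic cone. This answers Arnold's question on the average statistics of periodic multidimensional continued fractions. For almost all sublattices of \(\Z^n\) of index at most \(R\), the number of faces of each type, divided by \((\log R)^{n-1}\), is close to a constant. We also prove that the M\"obius measures of all facet types have a finite sum.
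\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
What fraction of the faces of a periodic two-dimensional continued fraction are triangles? The answer changes erratically from one matrix in \(\SL_3(\Z)\) to the next. Arnold asked what happens on average over the matrices in a large ball, and whether the result agrees with that for a random cone \cite[Problem 1993-11]{ArnP}; see also \cite{Arn} and \cite[Section 2.2]{Kar07}. We show that it does, in every dimension and for every kind of face. The agreement even holds for almost every individual matrix. Faces are counted by an unbounded function on the space of lattices. The proof must therefore control both how often a periodic orbit visits the cusp and how many faces it collects there.

\subsection{Sails and types of faces}
Fix \(n\ge2\) and put \(P=(0,\infty)^n\). The \emph{Klein polyhedron} of a lattice \(\Lambda\subset\R^n\) is
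\[
 K(\Lambda)=\conv\big((\Lambda\cap\overline P)\setminus\{0\}\big),
\]
and its boundary is the \emph{sail}. A \emph{face} will always be a nonempty compact convex subset \(F\subset K(\Lambda)\) that contains every segment of \(K(\Lambda)\) whose relative interior it meets. It is the convex hull of finitely many lattice points. A \emph{facet} is a face of dimension \(n-1\).

A basis of \(\Lambda\) turns \(F\) into a polytope with vertices in \(\Z^n\). The orbit of this polytope under \(\Gamma=\GL_n(\Z)\) is the \emph{type} of \(F\). The type records the shape of \(F\), its integer volume and its integer distance from the origin. For a closed simplicial cone \(C\), a linear map \(g\) with \(gC=\overline P\) identifies \(\conv((C\cap\Z^n)\setminus\{0\})\) with \(K(g\Z^n)\). We use the same words for this polyhedron and its faces.

\subsection{The limiting frequencies}
Put \(G=\{g\in\GL_n(\R):|\det g|=1\}\). Let \(\X=G/\Gamma\) be the space of unimodular lattices, with invariant probability \(\mu\), and let
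\[
 D=\{\diag(e^{t_1},\ldots,e^{t_n}):\textstyle\sum_it_i=0\},\qquad da=dt_1\cdots dt_{n-1}.
\]
Call a face \emph{inner} if its centroid \(z_F\) lies in \(P\). Its \emph{position} is then the unique \(a_F\in D\) for which \(a_Fz_F\) has equal coordinates. Fix \(\psi\in C_c(D)\) with \(\psi\ge0\) and \(\int\psi=1\). For a set \(\T\) of types define
\begin{equation}\label{defW}
 W_\T(\Lambda)=\sum_{\substack{F\text{ inner face of }K(\Lambda)\\ \text{with type in }\T}}\psi(a_F),
 \qquad w(\T)=\int_\X W_\T\,d\mu .
\end{equation}
Thus \(w(\T)\) is the mean number of such faces per unit volume of positions. It does not depend on \(\psi\), because \(\mu\) is \(D\)-invariant. Write \(w_k\) for its value on the set of all types of dimension \(k\). For a type \(\tau\) of dimension \(k\) put
\[
 p_\tau=w(\tau)/w_k .
\]
Once \(w_k\) is known to be finite, the pointwise ergodic theorem identifies the \(p_\tau\) with the face frequencies of almost every cone. The existence of such frequencies is due to Kontsevich and Suhov \cite{KS}.

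Karpenkov \cite{Kar07} attaches another number to a facet. The arrangements of \(n\) hyperplanes through \(0\) in general position carry a \(\PGL_n(\R)\)-invariant measure, unique up to a factor. For a polytope \(F\) with vertices in \(\Z^n\), the \emph{M\"obius measure} \(\mob(F)\) is the measure of those arrangements for which \(F\) is a face of one of the \(2^n\) sails. Write \([F]\) for the type of \(F\) and \(\Gamma_F\) for its stabilizer.

\begin{thm}[Finite total frequency]\label{finite}
For \(0\le k\le n-1\) one has \(0<w_k<\infty\). There is \(c_n>0\) such that
\[
 w([F])=c_n\,\mob(F)/|\Gamma_F|
\]
for every \((n-1)\)-dimensional lattice polytope \(F\) whose affine hull misses the origin. The sum of \(\mob(F)\) over the types of these polytopes is finite.
\end{thm}
The last assertion answers Problem 17 of \cite{Kar17}, and hence Problem 16, in every dimension.

\subsection{Two arithmetic families}
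Let \(\M\) be \(\SL_n(\Z)\) or \(M_n(\Z)\). Call \(A\in\M\) \emph{admissible} if its characteristic polynomial is irreducible over \(\Q\) and has only real roots. Its eigenlines are the edges of \(2^n\) cones \(C\). Let \(\Xi(A)\) be the group of elements of \(\Gamma\) that commute with \(A\) and have positive eigenvalues. By Dirichlet's theorem their eigenvalues form a cocompact lattice in \(D\); denote its covolume by \(\Reg(A)\). The quotient of each sail by \(\Xi(A)\) is a torus divided into finitely many faces \cite{Tsu}.

Write \(N_\T(A,C)\) for the number of \(\Xi(A)\)-orbits of faces with type in \(\T\), and \(N_k(A,C)\) for the number of orbits of faces of dimension \(k\). Fix any norm on \(M_n(\R)\), and let \(\mathcal A_T\) be the set of admissible \(A\in\M\) with \(\|A\|\le T\).

\begin{thm}[Periodic sails]\label{periodic}
For every set \(\T\) of types and every \(\varepsilon>0\),
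\begin{equation}\label{inprob}
 \lim_{T\to\infty}\frac1{\#\mathcal A_T}\,
 \#\Big\{A\in\mathcal A_T:\ \max_C\Big|\frac{N_\T(A,C)}{\Reg(A)}-w(\T)\Big|>\varepsilon\Big\}=0 .
\end{equation}
Consequently, for \(0\le k\le n-1\),
\begin{equation}\label{tv}
 \lim_{T\to\infty}\frac1{\#\mathcal A_T}\sum_{A\in\mathcal A_T}\max_C
 \sum_{\dim\tau=k}\Big|\frac{N_\tau(A,C)}{N_k(A,C)}-p_\tau\Big|=0 .
\end{equation}
If \((A,C)\) runs over the \(\Gamma\)-classes of pairs with \(A\) admissible of spectral radius at most \(T\), then for \(\dim\tau=k\) one also has
\begin{equation}\label{pooled}
 \lim_{T\to\infty}\sum N_\tau(A,C)\Big/\sum N_k(A,C)=p_\tau .
\end{equation}
\end{thm}
In particular the average of \(N_\tau/N_k\) over the ball tends to \(p_\tau\), as in Arnold's question.

Our second family consists of rational cones. Let \(\Lc_R\) be the set of sublattices of \(\Z^n\) of index at most \(R\). For \(\Lambda\in\Lc_R\), let \(N_\T(\Lambda)\) count the faces of \(K(\Lambda)\) with type in \(\T\).

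\begin{thm}[Rational cones]\label{rational}
For every set \(\T\) of types, as \(R\to\infty\),
\[
 \frac1{\#\Lc_R}\sum_{\Lambda\in\Lc_R}
 \Big|N_\T(\Lambda)-\frac{w(\T)}{(n-1)!}(\log R)^{n-1}\Big|=o\big((\log R)^{n-1}\big).
\]
In particular the mean number of \(k\)-dimensional faces is asymptotic to \(w_k(\log R)^{n-1}/(n-1)!\).
\end{thm}

We obtain no rate of convergence. Two other averages are not treated here. One weights each matrix in the ball by its total number of faces. The other runs over matrices with rational eigenvalues, as in \cite[Conjecture 2]{Kar07}.

\subsection{An example and a consequence}
\begin{example}
For \(n=2\) the type of an edge is its integer length \(j\), and every edge has a stabilizer of order two. The M\"obius measure is proportional to \(\log(1+1/(j(j+2)))\) \cite{Kar07}, so \(p_\tau\) is the Gauss--Kuzmin law. For \(n=3\) the factor \(|\Gamma_F|\) varies. It is \(6\) for a unimodular triangle and \(8\) for a unit square at integer distance one.
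\end{example}

Conjecture 12 of \cite{Kar17} predicts that every periodic sail in \(\R^3\) has a triangular face, a face at integer distance one, and a face at integer distance greater than one. We obtain this for a set of matrices of density one.

\begin{cor}[Triangles in periodic sails]\label{triangles}
Let \(n=3\). For all but \(o(\#\mathcal A_T)\) matrices in \(\mathcal A_T\), each of the eight sails has a triangular face at integer distance one and another at integer distance two.
\end{cor}

\subsection{Earlier results and plan of the proof}
Kontsevich and Suhov \cite{KS} treated generic cones by means of the ergodicity of \(D\). Karpenkov \cite{Kar07} wrote down the M\"obius measure and computed it numerically for several faces. Aggarwal and Andritsch \cite{AA} study the distribution of facet types for sails in \(\R^3\), and we claim no novelty for Theorem~\ref{finite} when \(n\le3\).

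Illarionov studied the rational family. For \(n=3\) he found the mean number of vertices and of faces of a fixed type at a given index \cite{Il13}, and the mean numbers of vertices, edges and facets over \(\Lc_R\) \cite{Il20}. In higher dimension he treated a fixed type of facet with an interior lattice point \cite{Il18}. That result has an error term and needs no average over the index. Theorem~\ref{rational} covers all types, faces of all dimensions and the total counts.

Periodic sails correspond to compact \(D\)-orbits. Dang and Li \cite{DL} prove that these orbits equidistribute on average. Single packets of orbits equidistribute for \(n=3\), by Einsiedler, Lindenstrauss, Michel and Venkatesh \cite{ELMV}. Recent preprints \cite{OAI} extend this to prime \(n\), and to primitive quartic and sextic fields. These are deeper statements than we need, but weak convergence alone does not determine the integral of the unbounded function \(W_\T\). Our argument applies to every \(n\) and uses no measure rigidity.

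Three of our tools have been used before in related settings. We bound cusp excursions by counting ideals, as in \cite{ELMV}. We pass from an average to almost all orbits by ergodicity, as for subcollections in \cite{AE}. We also average a matrix count over the ambient lattice and then return to \(\Z^n\) on a compact patch. This goes back to \cite{DRS}; Luo, Song and Zeng \cite{LSZ} use it to follow a statistic of the matrices with one characteristic polynomial.

The proof rests on a comparison of two exponents. Section~\ref{faces} shows that a lattice with last successive minimum \(s\) has \(O(s^{n(n-1)/(n+1)})\) faces with bounded position. The lattices with last minimum above \(s\) have measure \(O(s^{-n})\), so \(W_\T\) is integrable. Section~\ref{orbits} shows that the periodic orbits, taken together, are dominated by Haar measure even for functions of this growth. Section~\ref{ball} deduces Theorem~\ref{periodic}. Section~\ref{ratsec} proves the corresponding cusp estimate for sublattices of \(\Z^n\) and deduces Theorem~\ref{rational}.

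\section{Counting faces on the space of lattices}\label{faces}
Put
\[
 \theta=\frac{n-1}{n+1},\qquad \beta=n\theta<n .
\]
Implied constants may depend on \(n\), on \(\psi\) and on the chosen norm. We use the following standard facts \cite{Cas}. Suppose \(\Lambda\) has successive minima \(\lambda_1\le\cdots\le\lambda_n\) for a norm with unit ball \(B\). Then \(\prod_j\lambda_j\asymp\operatorname{covol}(\Lambda)/\vol(B)\), and \(\Lambda\) has a basis with \(j\)th vector of norm \(O(\lambda_j)\). Every point of \(\R^n\) lies within \(n\lambda_n/2\) of \(\Lambda\), and
\begin{equation}\label{points}
 \#(\Lambda\cap tB)\ll\prod_j\max(1,t/\lambda_j).
\end{equation}
For \(\Lambda\in\X\) let \(\hgt(\Lambda)\) be \(\lambda_n\) in the maximum norm. It is comparable to the reciprocal of the first minimum of the dual lattice \(\Lambda^*\). Siegel's mean value theorem \cite{Sie} therefore gives
\begin{equation}\label{tail}
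 \mu\{\hgt>s\}\ll s^{-n},\qquad \int_{\hgt>s}\hgt^\beta\,d\mu\ll s^{\beta-n}.
\end{equation}

\subsection{The size and number of faces}
Let \(P_\Lambda\) be the convex cone generated by \(\Lambda\cap\overline P\). It contains \(P\), since the directions of lattice vectors are dense. It equals \(\overline P\) when \(\Lambda\) has finite index in \(\Z^n\).

\begin{lem}[The box below the centroid]\label{centroid}
Let \(F\) be a face of \(K(\Lambda)\) with centroid \(z\).
\begin{enumerate}
\item Every \(x\in F\) satisfies \(0\le x_i\le nz_i\) for all \(i\).
\item No nonzero \(x\in\Lambda\cap\overline P\) has \(z-x\in P_\Lambda\setminus\{0\}\).
\end{enumerate}
\end{lem}
\begin{proof}
Let \(x\in\Lambda\cap\overline P\) be nonzero, and let \(y=\sum_jt_jv_j\) with \(t_j\ge0\) and \(v_j\in\Lambda\cap\overline P\). For a large integer \(M\), the point \(x+y\) is a convex combination of \(x\) and the points \(x+Mv_j\). Thus \(x+P_\Lambda\subset K(\Lambda)\). If \(z-x\in P_\Lambda\setminus\{0\}\), then the ray from \(x\) through \(z\) lies in \(K(\Lambda)\), and hence in \(F\). This contradicts compactness and proves (2).

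A face containing an interior point of \(K(\Lambda)\) would be all of \(K(\Lambda)\), which is unbounded. So \(k=\dim F\le n-1\). If \(k\ge1\) and \(x\in F\), the classical property of the centroid gives \(z-(x-z)/k\in F\). The coordinates of this point are nonnegative, so \(x_i\le(k+1)z_i\). The case \(k=0\) is clear.
\end{proof}

We need the extension of Andrews' theorem \cite{And} to faces of all dimensions, in the form proved by B\'ar\'any and Larman \cite{BL}. For \(r\ge2\), an \(r\)-dimensional polytope with vertices in \(\Z^r\) and volume \(V\) has \(O_r(V^{(r-1)/(r+1)})\) faces in all.

\begin{lem}[Faces in a bounded region]\label{number}
For a lattice \(\Lambda\) and a convex body \(B\) symmetric about \(0\), the number of faces of \(K(\Lambda)\) contained in \(B\) is \(O(\#(\Lambda\cap2B)^\theta)\).

If \(\Lambda\in\X\) and \(Q\subset D\) is compact, then the inner faces with \(a_F\in Q\) lie in a cube of radius \(O_Q(\hgt\Lambda)\) about \(0\). Their number is \(O_Q(\hgt(\Lambda)^\beta)\).
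\end{lem}
\begin{proof}
Let \(\Pi\) be the convex hull of the nonzero points of \(\Lambda\cap\overline P\cap B\). Every face of \(K(\Lambda)\) contained in \(B\) is a face of \(\Pi\). We may assume that \(r=\dim\Pi\ge2\). Let \(E\) be the \(r\)-dimensional linear space parallel to \(\Pi\). A translate of \(\Pi\) lies in the symmetric body \(2B\cap E\). By van der Corput's form of Minkowski's theorem,
\[
 \frac{\vol_r(\Pi)}{\operatorname{covol}(\Lambda\cap E)}\ll\#(\Lambda\cap2B).
\]
The bound of B\'ar\'any and Larman gives the first assertion.

If \(a_F\in Q\), the coordinates of \(z=z_F\) are comparable to one another. By Lemma~\ref{centroid}(2), the open box \(\prod_i(0,z_i)\) contains no lattice point. Hence \(\min_iz_i\le n\hgt(\Lambda)\), and Lemma~\ref{centroid}(1) confines \(F\) to the stated cube. By \eqref{points}, the doubled cube contains \(O_Q(\hgt(\Lambda)^n)\) lattice points.
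\end{proof}

\subsection{Stability under perturbation}
Call \(\Lambda\) \emph{generic} if neither \(\Lambda\) nor \(\Lambda^*\) has a nonzero vector with a vanishing coordinate. The generic lattices form a \(D\)-invariant set of full measure. For related results on the structure of \(K(\Lambda)\), see \cite{Mou}.

\begin{lem}[Faces are locally constant]\label{stable}
Let \(g\Z^n\) be generic and let \(F\) be the convex hull of a finite nonempty set \(S\subset\Z^n\). For all \(h\in G\) close to \(g\), the polytope \(hF\) is a face of \(K(h\Z^n)\) if and only if \(gF\) is a face of \(K(g\Z^n)\).
\end{lem}
\begin{proof}
Put \(\Lambda=g\Z^n\). For each fixed nonzero \(s\in\Z^n\), the coordinates of \(hs\) have the same signs as those of \(gs\) when \(h\) is close to \(g\). If \(gS\not\subset P\), then \(hF\not\subset K(h\Z^n)\) for all such \(h\). Assume that \(gS\subset P\).

\stage{A polytope that is not a face}
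Suppose \(gF\) is not a face. Then some point of \(F\) is a convex combination, with positive weights, of points \(s_1,\ldots,s_m\in\Z^n\) such that \(gs_j\in P\) for all \(j\) and \(s_1\notin F\). The same relation shows that \(hF\) is not a face when \(h\) is close to \(g\).

\stage{A positive functional}
Suppose \(gF\) is a face, and take \(x_0\) in its relative interior. There is a nonzero functional \(\varphi(x)=\sum_i\varphi_ix_i\) with \(\varphi\ge c=\varphi(x_0)\) on \(K(\Lambda)\). Since \(K(\Lambda)\) contains a translate of \(P\), all \(\varphi_i\ge0\). As \(x_0\in P\), we have \(c>0\).

Suppose that \(\varphi_i=0\) for some \(i\). Then \(\{x\in P:\varphi(x)<c\}\) contains \(B_0+\R_{\ge0}e_i\) for a small open ball \(B_0\). No nonzero vector of \(\Lambda^*\) is orthogonal to \(e_i\), so \(\R_{\ge0}e_i\) is dense in \(\R^n/\Lambda\) by Kronecker's theorem. Thus \(B_0+\R_{\ge0}e_i\) meets \(\Lambda\), a contradiction.

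Hence all \(\varphi_i>0\). The minimum set of \(\varphi\) on \(K(\Lambda)\) is therefore a polytope \(F_1\), and \(gF\) is a face of \(F_1\). Choose \(\varphi'\) whose minimum set on \(F_1\) is \(gF\). We have \(|\varphi'|\ll\varphi\) on \(\overline P\), and the values of \(\varphi\) on \(\Lambda\cap\overline P\) are discrete. For small \(\delta>0\), the functional \(\varphi+\delta\varphi'\) thus has positive coefficients and minimum set \(gF\) on \(K(\Lambda)\). Call it \(\varphi\) again, with minimum \(c\).

\stage{Persistence}
For \(h\) close to \(g\), the functional \(\varphi\circ gh^{-1}\) has positive coefficients. The simplices
\[
 \{y\in\R^n:hy\in\overline P,\ \varphi(gy)\le c\}
\]
therefore stay in a fixed bounded set. That set has finitely many integer points, and the remark on signs applies to each nonzero one. So the integer points of the simplex do not depend on \(h\). It follows that \(hF\) is the minimum set of \(\varphi\circ gh^{-1}\) on \(K(h\Z^n)\).
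\end{proof}

\subsection{The counting function}
Call a Borel function on \(\X\) \emph{tame} if it is \(O(\hgt^\beta)\) and is continuous at every generic lattice. Tame functions are integrable by \eqref{tail}. For a cube \(Q\subset D\) and a tame \(\phi\), put
\[
 \phi_Q(\Lambda)=\frac1{|Q|}\int_Q\phi(a\Lambda)\,da .
\]
This function is tame by dominated convergence. The action of \(D\) is ergodic by Moore's theorem. As \(Q\) runs through centered cubes exhausting \(D\), the mean ergodic theorem gives
\begin{equation}\label{ergodic}
 \int_\X\big|\phi_Q-\mu(\phi)\big|\,d\mu\longrightarrow0 .
\end{equation}

\begin{prop}[Faces as orbit integrals]\label{counting}
Each \(W_\T\) is tame. Let \(D_\Lambda\) be the stabilizer of \(\Lambda\) in \(D\). Then \(\int_{D/D_\Lambda}W_\T(a\Lambda)\,da\) is the number of \(D_\Lambda\)-orbits of inner faces of \(K(\Lambda)\) with type in \(\T\).
\end{prop}
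\begin{proof}
Lemma~\ref{number} gives \(W_\T\ll\hgt^\beta\). For \(h\) near a given \(g\), it also shows that the faces contributing to \(W_\T(h\Z^n)\) have the form \(hF\), with \(F\) in a fixed finite list. If \(g\Z^n\) is generic, Lemma~\ref{stable} shows that the members of the list giving faces do not depend on \(h\). These faces are inner, and \(a_{hF}\) is continuous in \(h\). So \(W_\T\) is continuous at \(g\Z^n\).

For \(a\in D\), the faces of \(K(a\Lambda)\) are the polytopes \(aF\), and \(a_{aF}=a_Fa^{-1}\). Thus \(D_\Lambda\) acts freely on the inner faces. Each orbit contributes \(\int_D\psi=1\) to the integral.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
Finiteness of \(w_k\) follows from tameness. Normalize Haar measure \(dg\) so that \(G\to\X\) preserves measure locally. If \(F\) is as in the statement, it spans \(\R^n\), so \(\Gamma_F\) is finite. Unfolding gives
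\[
 w([F])=\frac1{|\Gamma_F|}\int_G\mathbf1_{\{gF\text{ is a face of }K(g\Z^n)\}}\,\psi(a_{gF})\,dg .
\]
Integration along \(D\) removes \(\psi\). What remains is the invariant measure in \(D\backslash G\) of the set of cones \(g^{-1}\overline P\), with numbered edges, that have \(F\) as a face. An arrangement has at most one cone containing \(F\). So this measure is a fixed multiple of \(\mob(F)\). Finite subgroups of \(\Gamma\) have bounded order, and hence \(\sum\mob(F)\ll w_{n-1}<\infty\).

For positivity, let \(F\) be an \((n-1)\)-dimensional lattice simplex whose affine hull misses \(0\). Suppose that the only integer points of \(\conv(\{0\}\cup F)\) are \(0\) and those of \(F\). Take any cone that is close to the cone over \(F\) and contains \(F\) in its interior. The hyperplane of \(F\) cuts from it a simplex with the same integer points, so \(F\) is a face. These cones form a nonempty open set. Therefore
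\begin{equation}\label{positive}
 w([F])>0\quad\text{for every such simplex }F.
\end{equation}
This applies to \(\conv(e_1,\ldots,e_n)\). Its faces of dimension \(k\) are inner for the same open set of cones. Proposition~\ref{counting} and Fubini's theorem then give \(w_k>0\).
\end{proof}

\section{Periodic orbits and the ambient lattice}\label{orbits}
Put \(d=n^2\) if \(\M=M_n(\Z)\), and \(d=n^2-n\) if \(\M=\SL_n(\Z)\). We use the vague convergence
\begin{equation}\label{vague}
 T^{-d}\sum_{A\in\M}\delta_{A/T}\longrightarrow\nu\qquad\text{on }M_n(\R).
\end{equation}
For \(M_n(\Z)\) the limit is Lebesgue measure. For \(\SL_n(\Z)\), \eqref{vague} is Maucourant's theorem \cite{Mau}, which refines the count of \cite{DRS}. The limit is then a positive multiple of the Gelfand--Leray measure \(dX/d(\det X)\) on the hypersurface \(\det X=0\).

In both cases \(\nu\) is locally finite and invariant under conjugation. It gives mass zero to \(\{\disc X=0\}\), and positive mass to every neighborhood of \(t\diag(0,1,\ldots,n-1)\) for \(t>0\). For \(\Lambda=g\Z^n\) write \(\M(\Lambda)=g\M g^{-1}\). Conjugation invariance shows that \eqref{vague} holds with \(\M(\Lambda)\) in place of \(\M\).

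\subsection{Unfolding the orbits}
Let \(\Oc_T\) be the set of pairs \((Y,o)\) of the following kind. The matrix \(Y\) is diagonal, with entries in \([-T,T]\) and with characteristic polynomial irreducible in \(\Z[t]\). The set \(o\) is a \(D\)-orbit of lattices \(\Lambda\in\X\) with \(Y\in\M(\Lambda)\).

These lattices are generic. Indeed, the vectors of \(\Q\Lambda\) with a given coordinate equal to zero form a proper \(Y\)-stable rational subspace, which must vanish. The same argument applies to \(\Lambda^*\), which is also \(Y\)-stable.

Take an admissible \(A\) of spectral radius at most \(T\), one of its cones \(C\), and a numbering of the edges of \(C\). Choose \(g\in G\) carrying \(C\) to \(\overline P\) with this numbering, and put
\begin{equation}\label{dictionary}
 Y=gAg^{-1},\qquad o=Dg\Z^n .
\end{equation}
This identifies \(\Oc_T\) with the \(\Gamma\)-classes of such triples. Each class of pairs \((A,C)\) gives exactly \(n!\) elements of \(\Oc_T\). The stabilizer of \(g\Z^n\) in \(D\) is \(g\Xi(A)g^{-1}\). So \(o\) is compact, and by Proposition~\ref{counting}
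\begin{equation}\label{orbitcount}
 \vol(o)=\Reg(A),\qquad \int_oW_\T=N_\T(A,C).
\end{equation}
Here integration on \(o\) is with respect to \(da\). Define the \(D\)-invariant measure
\[
 m_T(\phi)=T^{-d}\sum_{(Y,o)\in\Oc_T}\int_o\phi .
\]

Let \(\U\) be the exponential of a small closed ball about \(0\) in the space of matrices with zero diagonal. Then \(\U\) embeds in \(G/D\). Write \(dg=du\,da\) on \(\U D\), and let \(|\U|\) be the total mass of \(du\). We take \(\U\) so small that \(u^{-1}u'\), for \(u,u'\in\U\), is a monomial matrix only when \(u=u'\). Put
\[
 \Omega_\U=\{uYu^{-1}:u\in\U,\ Y\text{ diagonal with entries in }[-1,1]\}.
\]
The pair \((u,Y)\) is determined by \(uYu^{-1}\) whenever the entries of \(Y\) are distinct.

\begin{lem}[Averaging over the lattice]\label{unfold}
For every Borel \(\phi\ge0\),
\[
 \int_\U\int_\X\phi(u\Lambda)\,dm_T(\Lambda)\,du
 \le T^{-d}\int_\X\phi(\Lambda)\,\#\big(\M(\Lambda)\cap T\Omega_\U\big)\,d\mu(\Lambda).
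\]
There is a constant \(\sigma<\infty\), independent of \(\U\), with \(\nu(\Omega_\U)=\sigma|\U|\).
\end{lem}
\begin{proof}
The space \(\mathcal E=\{(\Lambda,X):X\in\M(\Lambda)\}\) is a covering of \(\X\). It is the disjoint union of the quotients \(G/\Gamma_A\), where \(A\) runs over the conjugacy classes of \(\M\) and \(\Gamma_A\) is the centralizer in \(\Gamma\). Its measure \(dg\) is the lift of \(\mu\). So \(T^d\) times the right side is the integral of \(\phi(\Lambda)\) over the part of \(\mathcal E\) with \(X\in T\Omega_\U\).

For \((Y,o)\in\Oc_T\), consider the map
\[
 \U\times o\longrightarrow\mathcal E,\qquad (u,\Lambda)\longmapsto(u\Lambda,uYu^{-1}).
\]
It takes values in that part and carries \(du\,da\) locally to \(dg\). These maps are injective and have disjoint images, because \(uYu^{-1}\) determines \(u\) and \(Y\). This proves the inequality.

The map \((gD,Y)\mapsto gYg^{-1}\), for diagonal \(Y\) with distinct entries, is a finite covering of the set of matrices with distinct real eigenvalues. The pullback of \(\nu\) is \(G\)-invariant. It is therefore the product of the invariant measure on \(G/D\) and a measure in \(Y\). Since \(\nu\{\disc=0\}=0\), we get \(\nu(\Omega_\U)=\sigma|\U|\), where \(\sigma\) is the mass of the unit cube in \(Y\). It is finite because \(\Omega_\U\) is compact.
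\end{proof}

\subsection{Lattices of moderate height}
\begin{lem}[A uniform count of endomorphisms]\label{moderate}
There is \(\eta>0\) with the following property. For each fixed \(c\ge1\), for \(T\ge1\) and for \(\hgt(\Lambda)\le cT^\eta\),
\[
 \#\{X\in\M(\Lambda):\|X\|\le cT\}\ll_cT^d .
\]
\end{lem}
\begin{proof}
The successive minima of \(\Lambda\) satisfy \(\lambda_n/\lambda_1\ll\hgt(\Lambda)^n\). If \(\M=M_n(\Z)\), then \(\M(\Lambda)\) is a lattice of covolume one. A reduced basis of \(\Lambda\) and its dual basis give it a basis of norm \(O(\lambda_n/\lambda_1)\). So \(\eta=1/n\) suffices.

Let \(\M=\SL_n(\Z)\), and let \(B_T\) be the Euclidean ball of radius \(T\) in \(\SL_n(\R)\). Its Haar measure is \(\asymp T^d\) for large \(T\). By the spectral gap, the averaging operator over \(B_T\) has norm \(O(T^{-\kappa})\) on the functions of mean zero in \(L^2(\X)\), for some \(\kappa>0\) \cite{DRS,GN12}.

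Let \(V\) be the ball about the identity of radius \(r=c_0\hgt(\Lambda)^{-n}\), with \(c_0\) small. Then \(v\mapsto v\Lambda\) is injective on \(V\). Indeed, suppose \(\gamma\in V^{-1}V\) preserves \(\Lambda\). Then \(\gamma-1\) maps the vectors realizing the successive minima to lattice vectors shorter than \(\lambda_1\), so \(\gamma=1\).

For \(v\in V\) and \(\gamma\in\M(\Lambda)\cap B_T\), the sets \(V\gamma v^{-1}\) lie in \(B_{2T}\) and are disjoint as \(\gamma\) varies. Each of their elements carries \(v\Lambda\) into \(V\Lambda\). Hence
\[
 \#(\M(\Lambda)\cap B_T)\vol(V)^2
 \le\int_{B_{2T}}\mu(hV\Lambda\cap V\Lambda)\,dh
 \ll T^d\big(\vol(V)^2+T^{-\kappa}\vol(V)\big).
\]
Since \(\vol(V)\asymp r^{n^2-1}\), we may take \(\eta=\kappa/n^3\).
\end{proof}

\subsection{Deep excursions and ideals}
For a monic \(f\in\Z[t]\) of degree \(n\), let \(a_f(m)\) be the number of ideals of index \(m\) in \(\Z[t]/(f)\).

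\begin{lem}[A uniform count of ideals]\label{ideals}
For \(\varepsilon>0\) one has \(\sum_ma_f(m)m^{-1-\varepsilon}\ll_{n,\varepsilon}1\), uniformly in \(f\).
\end{lem}
\begin{proof}
Let \(S\) be a regular local ring of dimension two with residue field of order \(q\). Lustig's formula \cite{Lus} for its ideals \(I\) of finite index is
\[
 \sum_I[S:I]^{-s}=\prod_{j\ge1}(1-q^{j-1-js})^{-1}\qquad(s>1).
\]
The series for \(\Z[t]/(f)\) is a product over its maximal ideals. Each factor is at most the series for the corresponding localization of \(\Z[t]\). There are at most \(n\) maximal ideals above a prime \(p\), and each has \(q\ge p\). At \(s=1+\varepsilon\) the logarithm of the product is therefore
\[
 \ll n\sum_p\sum_{j\ge1}p^{-1-j\varepsilon}\ll_{n,\varepsilon}1 .\qedhere
\]
\end{proof}

\begin{lem}[The deep cusp]\label{deep}
For \(L\ge1\), \(T\ge1\) and \(\varepsilon>0\),
\[
 \int_{\hgt>L}\hgt^\beta\,dm_T\ll_\varepsilon T^\varepsilon L^{\beta-n}.
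\]
\end{lem}
\begin{proof}
\stage{One orbit}
Let \((Y,o)\in\Oc_T\) and \(\Lambda\in o\). For \(x\in\R^n\) write \(\Nm x=|x_1\cdots x_n|\). If \(\hgt(a\Lambda)>L\), the shortest nonzero vector \(a^{-1}x\) of \(a^{-1}\Lambda^*\) has maximum norm \(\asymp\hgt(a\Lambda)^{-1}\). In particular \(\Nm x\le cL^{-n}\) for a constant \(c\). Moreover
\[
 \int_D\|a^{-1}x\|_\infty^{-\beta}\,da=(\Nm x)^{-\beta/n}\int_D\|a\|_\infty^{-\beta}\,da ,
\]
and the last integral converges. Since \(D_\Lambda\) acts freely on \(\Lambda^*\setminus\{0\}\), unfolding gives
\begin{equation}\label{oneorbit}
 \int_o\hgt^\beta\mathbf1_{\{\hgt>L\}}
 \ll\sum_{\substack{x\in(\Lambda^*\setminus\{0\})/D_\Lambda\\ \Nm x\le cL^{-n}}}(\Nm x)^{-\beta/n}.
\end{equation}

\stage{One characteristic polynomial}
Fix \(Y\), with characteristic polynomial \(f\) and discriminant \(\Delta\). The lattice \(I_f=\Z[Y](1,\ldots,1)^t\) is a copy of \(\Z[t]/(f)\), of covolume \(|\Delta|^{1/2}\). To a pair \((\Lambda,x)\) in \eqref{oneorbit} attach \(J=\diag(x)^{-1}\Lambda^*\). This is a \(Y\)-stable lattice containing \(I_f\), with index
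\[
 m=|\Delta|^{1/2}\Nm x .
\]
The lattice \(J\) and the signs of the coordinates of \(x\) determine the \(D\)-orbit of \((\Lambda,x)\).

The standard inner product restricts to the trace form on \(I_f\), so \(I_f^*=f'(Y)^{-1}I_f\). Thus \(J\mapsto f'(Y)J^*\) sends the possible \(J\) of index \(m\) injectively to ideals of index \(m\). Put \(M=c|\Delta|^{1/2}L^{-n}\). By Lemma~\ref{ideals}, the sum of \eqref{oneorbit} over all orbits belonging to \(Y\) is
\[
 \ll|\Delta|^{\beta/2n}\sum_{m\le M}a_f(m)m^{-\beta/n}
 \ll_\varepsilon|\Delta|^{\beta/2n}M^{1+\varepsilon-\beta/n}
 \ll|\Delta|^{(1+\varepsilon)/2}L^{\beta-n}.
\]

\stage{All polynomials}
We have \(|\Delta|^{1/2}\ll T^{n(n-1)/2}\). The coefficient of \(t^{n-j}\) in \(f\) is \(O(T^j)\), and the constant term is fixed when \(\M=\SL_n(\Z)\). In both cases there are \(O(T^{d-n(n-1)/2})\) choices of \(Y\). Sum over them and rename \(\varepsilon\).
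\end{proof}

\subsection{Domination by Haar measure}
\begin{prop}[The averaged bound]\label{dominate}
For every tame \(\phi\ge0\),
\[
 \limsup_{T\to\infty}m_T(\phi)\le\sigma\,\mu(\phi).
\]
\end{prop}
\begin{proof}
\stage{Compact support}
First let \(\phi\in C_c(\X)\), and put \(\phi^\U(\Lambda)=\max_{u\in\U}\phi(u^{-1}\Lambda)\). Lemma~\ref{unfold} gives
\[
 |\U|\,m_T(\phi)\le\int_\X\phi^\U(\Lambda)\,T^{-d}\#\big(\M(\Lambda)\cap T\Omega_\U\big)\,d\mu(\Lambda).
\]
By Lemma~\ref{moderate}, the normalized count is bounded on the support of \(\phi^\U\). Since \(\Omega_\U\) is compact, \eqref{vague} shows that its upper limit at each \(\Lambda\) is at most \(\nu(\Omega_\U)=\sigma|\U|\). Fatou's lemma gives \(\limsup m_T(\phi)\le\sigma\mu(\phi^\U)\). Now shrink \(\U\).

A bounded, compactly supported function that is continuous almost everywhere has majorants in \(C_c(\X)\) with nearly the same integral. So the bound also holds for tame \(\phi\) of compact support.

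\stage{The cusp}
Fix \(\U\). For \(u\in\U\) we have \(\hgt(u\Lambda)\asymp\hgt(\Lambda)\). Lemmas~\ref{unfold} and~\ref{moderate}, followed by \eqref{tail}, give
\[
 \int_{L<\hgt\le T^\eta}\hgt^\beta\,dm_T\ll L^{\beta-n}.
\]
By Lemma~\ref{deep} with \(\varepsilon<\eta(n-\beta)\), the range \(\hgt>T^\eta\) contributes \(o(1)\).

Take \(\chi\in C_c(\X)\) with \(0\le\chi\le1\) and \(\chi=1\) on \(\{\hgt\le L\}\). Applying the first step to \(\chi\phi\), we obtain
\[
 \limsup_{T\to\infty}m_T(\phi)\le\sigma\mu(\phi)+O_\phi(L^{\beta-n}).
\]
Let \(L\to\infty\).
\end{proof}

\begin{cor}[Total deviation of the orbits]\label{deviation}
For every tame \(\phi\),
\[
 \sum_{(Y,o)\in\Oc_T}\Big|\int_o\phi-\mu(\phi)\vol(o)\Big|=o(T^d).
\]
\end{cor}
\begin{proof}
For every cube \(Q\subset D\) we have \(\int_o\phi=\int_o\phi_Q\). The sum is therefore at most
\[
 T^dm_T(|\phi_Q-\mu(\phi)|).
\]
The function in parentheses is tame. Apply Proposition~\ref{dominate}, and then enlarge \(Q\) using \eqref{ergodic}.
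\end{proof}

\section{From periodic orbits to matrices in a ball}\label{ball}
Corollary~\ref{deviation} weights an orbit by its volume, while Theorem~\ref{periodic} gives all matrices equal weight. The next lemma compares the two weights.

\begin{lem}[Localization at \(\Z^n\)]\label{localize}
Let \(\mathcal K\) be a compact set of matrices with \(n\) distinct real eigenvalues in \([-1,1]\). Consider the pairs \((A,C)\) with \(A\) admissible and \(A/T\in\mathcal K\), and number the edges of each \(C\) in any way. Then \eqref{dictionary} assigns each \((Y,o)\in\Oc_T\) to at most \(O_{\mathcal K}(\vol(o))\) of these pairs.
\end{lem}
\begin{proof}
Unit eigenvectors of a matrix in \(\mathcal K\) have determinant bounded away from zero. So in \eqref{dictionary} we can choose \(g=g_{A,C}\) from a compact set \(\mathcal G\subset G\) depending only on \(\mathcal K\).

Fix \((Y,o)\) and a cube \(Q\subset D\) of volume one. The coset \(Dg_{A,C}\) determines \(A=g_{A,C}^{-1}Yg_{A,C}\) and \(C=g_{A,C}^{-1}\overline P\). Hence distinct pairs assigned to \((Y,o)\) give disjoint subsets \(Qg_{A,C}\) of the compact set \(Q\mathcal G\). The map \(Q\mathcal G\to\X\) has fibers of size at most
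\[
 \#\big(\Gamma\cap(Q\mathcal G)^{-1}Q\mathcal G\big)\ll_{\mathcal K}1 .
\]
It carries each \(Qg_{A,C}\) into \(o\) and preserves \(da\) locally. Comparing volumes proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{periodic}]
\stage{The size of the family}
Rescale the norm so that it dominates the spectral radius. Only \(o(T^d)\) matrices of \(\M\) with \(\|A\|\le T\) have reducible characteristic polynomial. For \(M_n(\Z)\) this is Hilbert's irreducibility theorem; for \(\SL_n(\Z)\) see \cite{Riv,GN11}. Apply \eqref{vague} to a small neighborhood of \(t\diag(0,1,\ldots,n-1)\) inside the unit ball. We obtain
\begin{equation}\label{lower}
 \#\mathcal A_T\gg T^d .
\end{equation}
For \(\delta>0\) put
\[
 \mathcal K_\delta=\{X:\|X\|\le1,\ X\text{ has real spectrum},\ |\disc X|\ge\delta\}.
\]
This set is compact. Since \(\nu\{\disc=0\}=0\), \eqref{vague} also gives
\begin{equation}\label{tight}
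 \lim_{\delta\downarrow0}\limsup_{T\to\infty}T^{-d}\,\#\{A\in\mathcal A_T:A/T\notin\mathcal K_\delta\}=0 .
\end{equation}

\stage{Individual matrices}
Call \((Y,o)\) \emph{bad} if \(|\int_oW_\T-w(\T)\vol(o)|>\varepsilon\vol(o)\). By Corollary~\ref{deviation}, the bad elements of \(\Oc_T\) have total volume \(o(T^d)\). By \eqref{orbitcount}, a matrix counted in \eqref{inprob} has a cone whose orbit is bad. Lemma~\ref{localize} shows that, for fixed \(\delta\), only \(o(T^d)\) such matrices have \(A/T\in\mathcal K_\delta\). Together with \eqref{lower} and \eqref{tight}, this proves \eqref{inprob}.

\stage{Frequencies}
Apply \eqref{inprob} to a single type \(\tau\) of dimension \(k\), and to the set of all types of that dimension. Since \(0<w_k<\infty\), the quantity \(\max_C|N_\tau/N_k-p_\tau|\) tends to zero in probability on \(\mathcal A_T\). Both \((N_\tau/N_k)_\tau\) and \((p_\tau)_\tau\) are probability vectors. For every finite set \(\T_0\) of types of dimension \(k\) we therefore have
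\[
 \sum_{\dim\tau=k}\Big|\frac{N_\tau}{N_k}-p_\tau\Big|
 \le2\sum_{\tau\in\T_0}\Big|\frac{N_\tau}{N_k}-p_\tau\Big|+2\sum_{\substack{\dim\tau=k\\ \tau\notin\T_0}}p_\tau .
\]
All these sums are bounded. Average over \(\mathcal A_T\), let \(T\to\infty\), and then enlarge \(\T_0\). This gives \eqref{tv}.

\stage{Conjugacy classes}
By \eqref{lower}, \eqref{tight} and Lemma~\ref{localize}, the total volume \(V_T=\sum_{\Oc_T}\vol(o)\) is \(\gg T^d\). It is \(O(T^d)\) by Proposition~\ref{dominate}. Corollary~\ref{deviation} and \eqref{orbitcount} now give
\[
 n!\sum N_\T(A,C)=(w(\T)+o(1))V_T ,
\]
where the sum is over the classes in \eqref{pooled}. Taking a quotient proves \eqref{pooled}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{triangles}]
The triangle \(\conv(e_1,e_2,e_3)\) is at integer distance one. The triangle with vertices \((1,1,0)\), \((1,0,1)\), \((0,1,1)\) lies in the plane \(x_1+x_2+x_3=2\) and is at integer distance two. In the pyramid over the second triangle, a point with coordinate sum one has all coordinates in \([0,\frac12]\), so it is not integral. Thus \eqref{positive} applies to both triangles. Use \eqref{inprob} for each type with \(\varepsilon=w(\tau)/2\).
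\end{proof}

\section{Rational cones}\label{ratsec}
For \(\Lambda\in\Lc_R\) of index \(N\), write \(\Lambda'=N^{-1/n}\Lambda\in\X\). Scaling changes neither the types nor the positions of faces. The orbit \(D\Lambda'\) diverges, so \(\hgt^\beta\) has infinite integral along it. We replace Lemma~\ref{deep} by an estimate that also uses the lattice points on the coordinate subspaces.

\subsection{Faces of unbalanced lattices}
\begin{prop}[Boundary faces and faces in the cusp]\label{ratcusp}
For \(R\ge2\) and \(L\ge1\),
\begin{align*}
 \sum_{\Lambda\in\Lc_R}\#\{F\text{ not inner}\}&\ll R^n(\log R)^{n-2},\\
 \sum_{\Lambda\in\Lc_R}\#\{F\text{ inner}:\hgt(a_F\Lambda')>L\}&\ll L^{-1/(2n+2)}R^n(\log R)^{n-1}.
\end{align*}
\end{prop}
\begin{proof}
\stage{The box attached to a face}
Let \(F\) have centroid \(z\), and let \(Z_i\) be the power of two with \(Z_i\le\max(z_i,1)<2Z_i\). Put \(|x|_Z=\max_i|x_i|/Z_i\). By Lemma~\ref{centroid}(1), \(F\) lies in \(\{|x|_Z\le2n\}\). We also have
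\begin{equation}\label{empty}
 \Lambda\cap\prod_i[0,Z_i)=\{0\}.
\end{equation}
Indeed, an integer point \(x\) of this box has \(x_i\le z_i\) for all \(i\), with strict inequality whenever \(z_i>0\). So \(z-x\in\overline P\setminus\{0\}\), and Lemma~\ref{centroid}(2) forces \(x=0\).

Fix \(Z\). By symmetry assume \(Z_1\ge\cdots\ge Z_n\). Let \(\lambda_1\le\cdots\le\lambda_n\) be the successive minima of \(\Lambda\) for \(|\cdot|_Z\), and put
\[
 H=\prod_j\max(\lambda_j,\lambda_j^{-1}).
\]
A vertex of \(F\) shows that \(\lambda_1\le2n\). By Lemma~\ref{number} and \eqref{points}, \(\Lambda\) has \(O(H^\theta)\) faces with this value of \(Z\).

\stage{The number of lattices}
We count the sublattices of \(\Z^n\) whose minima are within a factor two of the \(\lambda_j\). Their indices are comparable to \(N\asymp\prod_j\lambda_j\prod_iZ_i\). Among \(j\) independent integer vectors, one has a nonzero coordinate of index at least \(j\). Hence \(\lambda_jZ_j\ge1\), and \(\lambda_jZ_i\ge1\) for all \(i\le j\). The number of tuples \((b_1,\ldots,b_n)\) of integer vectors with \(|b_j|_Z\ll\lambda_j\) is therefore
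\[
 \ll\prod_{i,j}\max(1,\lambda_jZ_i)\ll N^n\prod_{j<i}\max\big(1,(\lambda_jZ_i)^{-1}\big).
\]
Each lattice has \(\gg\prod_{j<i}\lambda_i/\lambda_j\) bases of this kind. To see this, start with one such basis and add to \(b_i\) any combination \(\sum_{j<i}c_jb_j\) with integers \(|c_j|\le\lambda_i/\lambda_j\). Thus the number of lattices is
\begin{equation}\label{latticecount}
 \ll N^n\prod_{j<i}\rho_{ji}^{-1},\qquad \rho_{ji}=\lambda_i\min(\lambda_j^{-1},Z_i)\ge1 .
\end{equation}

\stage{The effect of the empty box}
We claim that
\begin{equation}\label{claim}
 \lambda_j\le\frac1{2n}\quad\Longrightarrow\quad j<n\ \text{ and }\ \lambda_jZ_{j+1}\ge1 .
\end{equation}
Otherwise the vectors realizing \(\lambda_1,\ldots,\lambda_j\) vanish beyond the \(j\)th coordinate, so they span \(\R^j\times\{0\}\). Some point of \(\Lambda\) in this subspace is then within distance \(j\lambda_j/2\le1/4\) of \((Z_1/2,\ldots,Z_j/2,0,\ldots,0)\). This contradicts \eqref{empty}.

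Let \(s\le n-1\) be the number of minima that are at most \(1/(2n)\). For \(j<i\le s+1\), \eqref{claim} gives \(Z_i\ge\lambda_{i-1}^{-1}\), so \(\rho_{ji}\ge\lambda_i/\lambda_{i-1}\). Therefore
\[
 \prod_{j<i\le s+1}\rho_{ji}\ge\prod_{i=2}^{s+1}\Big(\frac{\lambda_i}{\lambda_{i-1}}\Big)^{i-1}
 =\frac{\lambda_{s+1}^{\,s}}{\lambda_1\cdots\lambda_s}.
\]
Here \(\lambda_{s+1}^{\,s}\gg\lambda_{s+1}\). For \(s\ge1\) this follows from \(\lambda_{s+1}>1/(2n)\), and for \(s=0\) from \(\lambda_1\le2n\). For \(i\ge s+2\) we have \(\rho_{1i}\ge\lambda_i/(2n)\), since \(Z_i\ge1\). Multiplying these bounds gives \(\prod_{j<i}\rho_{ji}\gg H\).

By \eqref{latticecount}, the number of pairs \((\Lambda,F)\) with given \(Z\) and given dyadic ranges for the minima is thus
\begin{equation}\label{cell}
 \ll N^nH^{\theta-1}=N^nH^{-2/(n+1)}.
\end{equation}

\stage{Summation}
Fix the dyadic ranges of the minima and write \(\prod_iZ_i=2^e\). Then \(N\asymp2^e\prod_j\lambda_j\) and \(N\le R\), so \(e\ll\log R+\log H\). For each \(e\) there are \(O((e+1)^{n-1})\) choices of \(Z\). Only \(O((e+1)^{n-2})\) of them have some \(Z_i=1\). The sum over \(e\) is dominated by a geometric series. Hence the sum of \eqref{cell} over \(Z\) is
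\[
 \ll R^n(\log R+\log H)^{n-1}H^{-2/(n+1)},
\]
and the exponent \(n-1\) drops to \(n-2\) if some \(Z_i\) is required to be one. There are \(O((\log2H)^{n-1})\) dyadic ranges of minima with \(H\) in a given dyadic interval.

A face that is not inner has some \(Z_i=1\), which proves the first bound. An inner face has, for each \(i\), a vertex with \(x_i\ge1\). So \(z_i\ge1/n\) and \(z_i\asymp Z_i\). Consequently
\[
 \hgt(a_F\Lambda')\asymp\lambda_n\Big(\prod_j\lambda_j\Big)^{-1/n}\le H^2 .
\]
The faces in the second bound therefore have \(H\gg L^{1/2}\). Summing over this range completes the proof.
\end{proof}

\subsection{The main term}
Put
\[
 D_R=\{a\in D:\|a\|_\infty\le R^{1/n}\},\qquad |D_R|=\frac{(\log R)^{n-1}}{(n-1)!}.
\]
The volume is that of the simplex with coordinates \(n^{-1}\log R-t_i\ge0\), whose sum is \(\log R\). We use the classical formula \(\#\Lc_R\sim v_nR^n\), where \(v_n=\zeta(2)\cdots\zeta(n)/n\). The same number \(v_n\) is the Lebesgue measure of a fundamental domain for \(\Gamma\) in \(\{X:0<|\det X|\le1\}\) \cite{Sie}.

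\begin{lem}[Riemann sums]\label{riemann}
Let \(\phi\) be tame with compact support. As \(R\to\infty\),
\begin{align*}
 \frac1{\#\Lc_R}\sum_{\Lambda\in\Lc_R}\int_{D_R}\phi(a\Lambda')\,da&=(\mu(\phi)+o(1))|D_R|,\\
 \frac1{\#\Lc_R}\sum_{\Lambda\in\Lc_R}\int_{D\setminus D_R}|\phi(a\Lambda')|\,da&\ll_\phi(\log R)^{n-2}.
\end{align*}
\end{lem}
\begin{proof}
We may assume \(\phi\ge0\). Choose \(0\le\rho\in C_c(G)\) with \(\sum_{\gamma\in\Gamma}\rho(g\gamma)=1\) whenever \(g\Gamma\in\supp\phi\). For \(0<|\det X|\le1\) put \(g=|\det X|^{-1/n}X\) and \(\Phi(X)=\rho(g)\phi(g\Gamma)\). Put \(\Phi(X)=0\) for all other \(X\in M_n(\R)\). This function is bounded, has bounded support and is continuous almost everywhere. So it is Riemann integrable, and \(\int\Phi=v_n\mu(\phi)\). Summing over the bases of each lattice gives
\[
 \sum_{\Lambda\in\Lc_R}\phi(a\Lambda')=\sum_{X\in M_n(\Z)}\Phi(R^{-1/n}aX).
\]

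The right side runs over a rectangular grid with cell volume \(R^{-n}\) and mesh \(\delta=R^{-1/n}\|a\|_\infty\). It equals \(R^n(v_n\mu(\phi)+o(1))\) as \(\delta\to0\), uniformly in \(a\) and \(R\). It is \(O(R^n)\) for bounded \(\delta\). It vanishes when \(\delta\) exceeds a constant \(c_\phi\), since every grid point in the support of \(\Phi\) would then have a zero row.

For fixed \(\delta_0>0\), the set of \(a\) with \(\delta_0\le\delta\le\max(1,c_\phi)\) has volume \(O_{\delta_0,\phi}((\log R)^{n-2})\). Integrate over \(a\), and let \(\delta_0\) tend to zero after \(R\to\infty\). Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rational}]
Write \(\mathbb E\) for the average over \(\Lc_R\).

\stage{Truncation}
Take \(\chi\in C_c(\X)\) with \(0\le\chi\le1\) and \(\chi(a\Lambda)=1\) whenever \(\hgt(\Lambda)\le L\) and \(a^{-1}\in\supp\psi\). Put \(\phi=\chi W_\T\) and
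\[
 I(\Lambda)=\int_D\phi(a\Lambda')\,da .
\]
An inner face with type in \(\T\) contributes \(\int_D\chi(a\Lambda')\psi(a_Fa^{-1})\,da\) to \(I(\Lambda)\). This number lies in \([0,1]\), and it equals one if \(\hgt(a_F\Lambda')\le L\). By Proposition~\ref{ratcusp},
\begin{equation}\label{trunc}
 \mathbb E\,|N_\T(\Lambda)-I(\Lambda)|\ll L^{-1/(2n+2)}(\log R)^{n-1}+(\log R)^{n-2}.
\end{equation}

\stage{Concentration}
For a cube \(Q\subset D\) we also have \(I(\Lambda)=\int_D\phi_Q(a\Lambda')\,da\). Hence
\[
 \big|I(\Lambda)-\mu(\phi)|D_R|\big|
 \le\int_{D_R}\big|\phi_Q(a\Lambda')-\mu(\phi)\big|\,da+\int_{D\setminus D_R}\phi_Q(a\Lambda')\,da .
\]
The functions \(\phi_Q\) and \(|\phi_Q-\mu(\phi)|-\mu(\phi)\) are tame with compact support. Lemma~\ref{riemann} therefore gives
\[
 \limsup_{R\to\infty}\frac{\mathbb E\,\big|I(\Lambda)-\mu(\phi)|D_R|\big|}{|D_R|}
 \le\int_\X|\phi_Q-\mu(\phi)|\,d\mu .
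\]
By \eqref{ergodic} the left side is zero. Combine this with \eqref{trunc} and let \(L\to\infty\). Since \(\mu(\chi W_\T)\to w(\T)\), the theorem follows.
\end{proof}

\end{document}
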